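\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Kempe Equivalent List Colorings of\\ $4$-Connected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Kempe change} swaps two colors on one component of the subgraph that they induce. A graph is \emph{degree-swappable} if, whenever each vertex has a list of at least as many colors as it has neighbors, the graph can be colored from the lists and any two such colorings are joined by Kempe changes that respect the lists. Chakraborty, Feghali and Mahmoud (\emph{J.~Graph Theory}, 2024) proved that all non-complete $4$-connected graphs are degree-swappable. We give a short, self-contained proof. It needs neither Gallai trees nor the theorem of Cranston and Mahmoud on regular graphs, and its only tool is a lemma on greedy coloring.
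\end{abstract}

\section{Introduction}

A \emph{reconfiguration} problem asks whether the solutions of some problem can be reached from one another by prescribed moves. In this note the solutions are list colorings of a finite simple graph $G$, and the moves are Kempe changes.

A \emph{list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors. It is a \emph{degree-assignment} if $|L(v)|\ge d(v)$ for all $v$. An \emph{$L$-coloring} is a proper coloring in which each vertex takes a color from its list. Given an $L$-coloring and two colors $a,b$, the vertices colored $a$ or $b$ induce a subgraph whose components are called \emph{Kempe chains}. Swapping $a$ and $b$ on one chain is a \emph{Kempe change}, and the change is \emph{$L$-valid} if the result is still an $L$-coloring. Colorings joined by a sequence of $L$-valid changes are \emph{$L$-equivalent}. We call $G$ \emph{degree-swappable} if, for each degree-assignment $L$, it has an $L$-coloring and any two of its $L$-colorings are $L$-equivalent.

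Las Vergnas and Meyniel~\cite{LVM} showed that Kempe changes connect the $k$-colorings of a $(k-1)$-degenerate graph. Mohar's question~\cite{Mohar} about $k$-regular graphs was answered by Feghali, Johnson and Paulusma~\cite{FJP} for $k=3$, and by Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ} for $k\ge4$. Cranston and Mahmoud extended the answer to lists.

\begin{theorem}[\cite{CM}]\label{thm:CM}
Suppose that $G$ is connected, has maximum degree $\Delta\ge3$, and is neither complete nor the triangular prism. If every list of $L$ has size $\Delta$, then any two $L$-colorings of $G$ are $L$-equivalent.
\end{theorem}

They also asked which graphs are degree-swappable. Chakraborty, Feghali and Mahmoud gave the following partial answer, which we reprove here.

\begin{theorem}[\cite{CFM}]\label{thm:main}
If $G$ is $4$-connected and not complete, then $G$ is degree-swappable.
\end{theorem}

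The proof in~\cite{CFM} leaves the case of identical lists to Theorem~\ref{thm:CM}. For other lists it studies the vertices that block a Kempe change, according to their distance from a fixed vertex, with the help of the Gallai-tree characterization of uncolorable degree-assignments (see~\cite{ERT}). Wang~\cite{Wang} recently extended Theorem~\ref{thm:main} to non-complete $3$-connected graphs other than the triangular prism, as conjectured in~\cite{CFM}. That proof uses the same tools, together with degree-swappable induced subgraphs from~\cite{CM} and a detailed analysis of blocks. We do not recover Wang's extension. Our proof of Theorem~\ref{thm:main}, however, uses none of these results, even when the lists are identical.

Section~\ref{sec:lem} proves the greedy coloring lemma. Section~\ref{sec:idea} explains how it is used and which ideas are borrowed, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

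\section{Key lemmas}\label{sec:lem}

Two $L$-colorings $\varphi,\psi$ of the same graph are \emph{close} if there are colors $a,b$ such that every vertex $w$ satisfies
\[
\varphi(w)=\psi(w)\qquad\text{or}\qquad\{\varphi(w),\psi(w)\}=\{a,b\}.
\]
For example, colorings that differ on at most one vertex are close.

Let $L$ be a degree-assignment for $G$, let $S\subseteq V(G)$, and let $\sigma$ be an $L$-coloring of $G[S]$. We say that $\sigma$ \emph{saves} a vertex $v\notin S$ if
\begin{itemize}
\item $\sigma$ gives some neighbor of $v$ a color outside $L(v)$, or
\item $\sigma$ gives two neighbors of $v$ the same color, or
\item $|L(v)|>d(v)$.
\end{itemize}
In each case a color of $L(v)$ remains available for $v$, however its other neighbors are colored. The next lemma is the only one used in Section~\ref{sec:main}.

\begin{lemma}\label{lem:key}
Let $L$ be a degree-assignment for a graph $G$, and let $S\subseteq V(G)$ be such that $G-S$ is connected. Let $\sigma$ and $\tau$ be close $L$-colorings of $G[S]$, possibly equal, that save the same vertex $v\notin S$. Then each of $\sigma,\tau$ extends to an $L$-coloring of $G$, and all $L$-colorings of $G$ that extend $\sigma$ or $\tau$ are $L$-equivalent.
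\end{lemma}

The case $\sigma=\tau$ is essentially the list version~\cite{CM} of the result of Las Vergnas and Meyniel, and like them we add one vertex at a time. Some cases where $\sigma$ and $\tau$ differ on one vertex also appear in~\cite{CM}, as does a related lemma on extending a coloring while keeping a given Kempe change valid. Working with close colorings instead of single Kempe changes reduces the proof to two observations, the first of which is standard.

\begin{lemma}\label{lem:close}
Close $L$-colorings are $L$-equivalent.
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be close, with colors $a,b$. They have the same Kempe chains on $a$ and $b$. Each chain is connected and properly $2$-colored by both, so $\varphi$ and $\psi$ agree on all of it or on none of it. Starting from $\varphi$, swap the chains of the second kind one by one. Each vertex $w$ always has color $\varphi(w)$ or $\psi(w)$, so these changes are $L$-valid.
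\end{proof}

\begin{lemma}\label{lem:lift}
Let $w\in V(G)$, and let $\varphi,\psi$ be $L$-colorings of $G$ whose restrictions to $G-w$ are close. Then some $L$-coloring of $G$ is close to both $\varphi$ and $\psi$ and agrees with one of them on $G-w$.
\end{lemma}

\begin{proof}
Let the restrictions be close with colors $a,b$. If $\varphi(w),\psi(w)\in\{a,b\}$, take $\varphi$ itself. Otherwise, by symmetry, assume that $c=\varphi(w)\notin\{a,b\}$. The same vertices of $G-w$ have color $c$ under $\varphi$ and under $\psi$, so none of them is adjacent to $w$. Take $\psi$ and recolor $w$ with $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Order the vertices of $G-S$ as $v_1,\dots,v_m=v$ by non-increasing distance from $v$ in $G-S$. For $0\le i\le m$, let $R_i$ be the graph whose vertices are the $L$-colorings of $G[S\cup\{v_1,\dots,v_i\}]$ that extend $\sigma$ or $\tau$, two of them being adjacent when they are close.

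Every coloring in $R_{i-1}$ extends to one in $R_i$. Indeed, if $i<m$ then $v_i$ has a neighbor that is not yet colored, and $v_m$ is saved by both $\sigma$ and $\tau$. In particular, $\sigma$ and $\tau$ extend to $G$.

Since $\sigma$ and $\tau$ are close, $R_0$ is connected. Suppose that $R_{i-1}$ is connected. By Lemma~\ref{lem:lift}, two colorings in $R_i$ lie in the same component whenever their restrictions are equal or adjacent in $R_{i-1}$. As every coloring in $R_{i-1}$ is such a restriction, $R_i$ is connected. Hence $R_m$ is connected, and Lemma~\ref{lem:close} completes the proof.
\end{proof}

\section{Outline of the proof}\label{sec:idea}

Fix a vertex $v$ with $|L(v)|=d(v)$. Every $L$-coloring must leave a color for $v$, so its restriction to one or two suitable neighbors saves $v$. By Lemma~\ref{lem:key}, this restriction determines the equivalence class of the coloring. It is therefore enough to compare such restrictions, and $4$-connectivity lets us do so through colorings of up to three neighbors of $v$. There are two cases.
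\begin{itemize}
\item[(1)] If the lists are not identical, we choose $v$ with a smallest list, and every comparison takes at most four steps (Claim~\ref{claim:different}).
\item[(2)] If the lists are identical, the only comparison that can fail is between the two diagonals of an induced $4$-cycle in $N(v)$ (Claim~\ref{claim:identical}). If it does fail, we replace $v$ by a vertex of that cycle (the end of the proof).
\end{itemize}

Several ingredients have been used before. Coloring greedily toward a vertex with two like-colored neighbors comes from Lov\'asz's proof of Brooks' theorem~\cite{Lovasz}. Sorting colorings by such a pair of neighbors, and linking two pairs by a common coloring, is the approach of~\cite{FJP,BBFJ}. It is developed for lists in~\cite{CM}, where $4$-connected regular graphs are treated separately, and we claim no novelty for the plan of comparing pairs within one neighborhood up to an induced $4$-cycle. Giving a vertex a color missing from a neighbor's list is used in~\cite{CM} and, under the name \emph{special color}, in~\cite{CFM}. The savings here come from Lemma~\ref{lem:key}, from staying inside one neighborhood in~(1), and from the change of vertex in~(2).

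\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

A \emph{class} is an $L$-equivalence class of $L$-colorings of $G$. We write $(x\mapsto a,\,y\mapsto b)$ for the coloring of $G[\{x,y\}]$ that gives $a$ to $x$ and $b$ to $y$, and similarly for other sets of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a degree-assignment for $G$. We must show that there is exactly one class. If $|L(v)|>d(v)$ for some $v$, this is Lemma~\ref{lem:key} with $S=\emptyset$. So assume that $|L(v)|=d(v)\ge4$ for all $v$.

A \emph{seed at $v$} is an $L$-coloring of $G[S]$ that saves $v$, where $S\subseteq N(v)$ and $|S|\le3$. For such $S$ the graph $G-S$ is connected. Thus, by Lemma~\ref{lem:key}, a seed $\sigma$ extends to an $L$-coloring of $G$, and all its extensions lie in one class, which we denote by $[\sigma]$.

\begin{claim}\label{claim:seeds}
The following hold for every vertex $v$.
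\begin{itemize}
\item[(i)] If two seeds $\sigma,\tau$ at $v$ are close, or if one extends the other, then $[\sigma]=[\tau]$.
\item[(ii)] Every class equals $[\sigma]$ for some seed $\sigma$ at $v$ that has at most two vertices and uses only one color.
\end{itemize}
\end{claim}

\begin{proof}
For close seeds, (i) is Lemma~\ref{lem:key}. If $\tau$ extends $\sigma$, then any extension of $\tau$ to $G$ lies in both classes. For (ii), take $\varphi$ in the class. Since $L(v)\setminus\{\varphi(v)\}$ has only $d(v)-1$ colors, either some neighbor of $v$ has a color outside $L(v)$ or two neighbors have the same color. Restrict $\varphi$ to these one or two vertices.
\end{proof}

We use Claim~\ref{claim:seeds}(i) below without further mention.

\begin{claim}\label{claim:different}
If the lists are not identical, then there is exactly one class.
\end{claim}

\begin{proof}
Let $K$ be a list of minimum size. As $G$ is connected, some edge $vx$ has $L(v)=K\ne L(x)$. By minimality there is a color $a\in L(x)\setminus K$, so $(x\mapsto a)$ is a seed at $v$. Let $\sigma$ be a seed at $v$ that has vertex set $S$ and uses a single color $c$. By Claim~\ref{claim:seeds}(ii), it suffices to show that $[\sigma]=[x\mapsto a]$.

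If $x\in S$, recolor $x$ with $a$. Since $S$ is independent, this gives a seed that is close to $\sigma$ and extends $(x\mapsto a)$. If $x\notin S$ and $c\ne a$, then adding $x\mapsto a$ to $\sigma$ gives a seed that extends both $\sigma$ and $(x\mapsto a)$.

In the remaining case $x\notin S$ and $c=a$, so $[\sigma]=[y\mapsto a]$ for some neighbor $y\ne x$ of $v$. If $L(x)$ and $L(y)$ share a color $b\ne a$, then
\[
[x\mapsto a]=[x\mapsto a,\,y\mapsto b]=[x\mapsto b,\,y\mapsto a]=[y\mapsto a].
\]
If they do not, then together they contain at least $2(|K|-1)>|K|$ colors other than $a$, so one of these colors, $b$, lies outside $K$. By the symmetry between $x$ and $y$, assume that $b\in L(y)$. Then
\[
[x\mapsto a]=[x\mapsto a,\,y\mapsto b]=[y\mapsto b]=[y\mapsto a].\qedhere
\]
\end{proof}

We may now assume that every list is $\{1,\dots,k\}$. For a vertex $v$, let $H_v$ be the complement of $G[N(v)]$. If $xy$ is an edge of $H_v$, then the colorings $(x\mapsto c,\,y\mapsto c)$ with $1\le c\le k$ are pairwise close seeds at $v$. So $G$ has $L$-colorings that color $x$ and $y$ alike, and they all lie in one class, denoted by $[xy]$. Since $G$ is connected and not complete, some $H_v$ has an edge, and so there is at least one class.

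\begin{claim}\label{claim:identical}
For every vertex $v$, each class equals $[xy]$ for some edge $xy$ of $H_v$, and edges in the same component of $H_v$ give the same class.
\end{claim}

\begin{proof}
The first statement follows from Claim~\ref{claim:seeds}(ii), as no seed now has just one vertex. For the second, it suffices to consider distinct edges $xy$ and $xz$ of $H_v$ with a common end. For these,
\[
[xy]=[x\mapsto1,\,y\mapsto1,\,z\mapsto2]=[x\mapsto2,\,y\mapsto1,\,z\mapsto2]=[xz].\qedhere
\]
\end{proof}

Finally, suppose that there is more than one class, and fix a vertex $v$. By Claim~\ref{claim:identical}, there are edges $xy$ and $zt$ in different components of $H_v$ with $[xy]\ne[zt]$. Thus $S=\{x,y,z,t\}$ induces the $4$-cycle $xzyt$ in $G$. The coloring
\[
\sigma=(x\mapsto1,\,y\mapsto1,\,z\mapsto2,\,t\mapsto2)
\]
does not extend to an $L$-coloring of $G$, since an extension would lie in both $[xy]$ and $[zt]$. Hence $G-S$ has a component, with vertex set $C$ say, such that $\sigma$ does not extend to $G[S\cup C]$. By Lemma~\ref{lem:key} applied to $G[S\cup C]$, no vertex of $C$ is adjacent to both $x$ and $y$. In particular $v\notin C$. As $\{x,y,t\}$ cannot separate $C$ from $v$, the vertex $z$ has a neighbor $w\in C$. By symmetry, assume that $w$ is not adjacent to $x$.

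Now $y,x,w,v$ is a path in $H_z$. Any other neighbor $u$ of $z$ lies outside $S$. If $u\in C$, then $uv$ is an edge of $H_z$, and if $u\notin C$, then $uw$ is an edge of $H_z$. So $H_z$ is connected. By Claim~\ref{claim:identical} applied to $z$, there is only one class, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBFJ}
M.~Bonamy, N.~Bousquet, C.~Feghali and M.~Johnson.
On a conjecture of Mohar concerning Kempe equivalence of regular graphs.
\emph{J. Combin. Theory Ser. B}, 135:179--199, 2019.

\bibitem{CFM}
D.~Chakraborty, C.~Feghali and R.~Mahmoud.
Kempe equivalent list colorings revisited.
\emph{J. Graph Theory}, 107(2):410--418, 2024. arXiv:2211.16728.

\bibitem{CM}
D.~W. Cranston and R.~Mahmoud.
Kempe equivalent list colorings.
\emph{Combinatorica}, 44:125--153, 2024. arXiv:2112.07439.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor.
Choosability in graphs.
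\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{FJP}
C.~Feghali, M.~Johnson and D.~Paulusma.
Kempe equivalence of colourings of cubic graphs.
\emph{European J. Combin.}, 59:1--10, 2017.

\bibitem{LVM}
M.~Las Vergnas and H.~Meyniel.
Kempe classes and the Hadwiger conjecture.
\emph{J. Combin. Theory Ser. B}, 31:95--104, 1981.

\bibitem{Lovasz}
L.~Lov\'asz.
Three short proofs in graph theory.
\emph{J. Combin. Theory Ser. B}, 19:269--271, 1975.

\bibitem{Mohar}
B.~Mohar.
Kempe equivalence of colorings.
In \emph{Graph Theory in Paris}, pages 287--297. Birkh\"auser, 2007.

\bibitem{Wang}
H.~Wang.
Degree-list Kempe equivalence for $3$-connected graphs.
arXiv:2610.35701, 2026.

\end{thebibliography}

\end{document}
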